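\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{\Large\bf A dimension-free range of isoperimetric balls in closed space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the range of radii in which balls solve the periodic isoperimetric problem. In every closed flat manifold of any dimension, and in particular for every lattice, the balls of radius at most one hundredth of the injectivity radius are the only isoperimetric regions of their volume. The same holds in closed spherical and hyperbolic manifolds if the radius is also at most $10^{-3}$. This makes the small volume theorem of Morgan and Johnson effective in constant curvature, with no loss in the dimension. The main step is a dimension-free diameter bound for the minimizers of a logarithmic isoperimetric functional under a lower Ricci bound.
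\end{abstract}

\section{Introduction}

The isoperimetric problem on a closed Riemannian manifold $(M^n,g)$ asks for the sets of least perimeter among those of a given volume. In the simply connected spaces of constant curvature the solutions are the balls. In their quotients the problem is largely open. The best known case is the periodic isoperimetric problem, where $M=\mr^n/\Lambda$ is a flat torus. We refer to Ros \cite{Ros} and Ritor\'e \cite{Rit} for surveys.

For small volumes the qualitative picture is understood. B\'erard and Meyer \cite{BM} proved that the Euclidean isoperimetric inequality holds asymptotically as the volume tends to zero. Morgan and Johnson \cite{MJ} showed that isoperimetric regions of sufficiently small volume are bounded by nearly round spheres. In constant curvature they are therefore geodesic balls. The argument is by compactness, and it leaves open how small the volume has to be.

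Explicit answers are known in special situations. In dimension three there are results of Ritor\'e and Ros \cite{RR}, of Hauswirth, P\'erez, Romon and Ros \cite{HPRR}, and of Milman \cite{Mi}. Viana \cite{Vi} solved the problem in real projective spaces. These works rely on the theory of surfaces, on symmetrization in a product, or on the special structure of $\mathbb{RP}^n$. None of these tools is available for a general lattice in high dimension. For general manifolds, Nardulli and Osorio Acevedo \cite{NO} and Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} proved that a small isoperimetric region $E$ has diameter at most $C|E|^{1/n}$. Their constants depend on $n$, and so does the range of volumes. We know of no published bound for general lattices, or for general space forms, that is uniform in the dimension.

In this paper we prove such a bound. We write $|F|$ for the volume of a set, $P(F)$ for its perimeter, and $P(F;U)$ for its perimeter in $U$. The open metric ball is $B_t(x)$, the injectivity radius is $\inj M$, and $\omega_n$ is the volume of the Euclidean unit ball. The volume and the boundary area of a ball of radius $t$ in the simply connected space of curvature $\kappa$ are $V_\kappa(t)$ and $A_\kappa(t)$. Manifolds are smooth and connected, $n\geq2$, and $m=n-1$.

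\begin{theorem}\label{thm:main}
Let $M^n$ be a closed manifold of constant sectional curvature $\kappa$, and suppose that
$$0<R\leq \frac{\inj M}{100},\qquad |\kappa|R^2\leq 10^{-6}.$$
Then every set $F\subset M$ with $|F|=V_\kappa(R)$ satisfies $P(F)\geq A_\kappa(R)$. Equality holds if and only if $F$ is a geodesic ball of radius $R$, up to a null set.
\end{theorem}

In a flat torus no ball of radius greater than $\inj M$ is embedded. Hence the range in Theorem \ref{thm:main} is optimal up to the factor $100$, for every lattice in every dimension. If $\kappa>0$, then $\inj M\leq\pi/\sqrt\kappa$, so the theorem applies whenever $R\leq \inj M/3200$. We do not determine the best constant. Comparison of a disc with a band in a long two-dimensional torus shows that $1/100$ cannot be replaced by a number greater than $2/\pi$.

The proof does not start from an isoperimetric region of prescribed volume. Instead we fix a length $\rho>0$ and consider
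$$\J_\rho(F)=|F|\exp\Big(\rho\,\frac{P(F)}{|F|}\Big),\qquad \mu(\rho)=\inf_{|F|>0}\J_\rho(F).$$
This is the functional behind the $L^1$ logarithmic Sobolev inequality (see \cite{Be}), and $\log\mu$ is an isoperimetric analogue of Perelman's $\mu$-entropy \cite{Pe}. In $\mr^n$ the minimizers are the balls of radius $\rho$.

\begin{definition}\label{def:adm}
A length $\rho>0$ is \emph{admissible} for $M^n$ if
$$\Ric\geq-\frac{n-1}{(900\rho)^2}\,g\qquad\text{and}\qquad |B_t(x)|\geq\omega_n(0.98\,t)^n\quad\text{for all }x\in M,\ 0<t\leq 90\rho .$$
\end{definition}

\begin{theorem}\label{thm:diam}
Let $M^n$ be closed and let $\rho$ be admissible. Then $\J_\rho$ has a minimizer. After a change on a null set, every minimizer has diameter at most $30\rho$.
\end{theorem}

As a consequence, isoperimetric inequalities pass from sets of small diameter to sets of small volume with the same constant.

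\begin{corollary}\label{cor:local}
Let $M^n$ be closed, let $\rho$ be admissible, and let $\gamma>0$. Suppose that
\begin{equation}\label{eq:gamma}
P(F)\geq\gamma\, n\,\omega_n^{1/n}|F|^{(n-1)/n}
\end{equation}
for all sets of diameter at most $30\rho$. Then \eqref{eq:gamma} holds for all sets with $|F|\leq\omega_n(\gamma\rho)^n$.
\end{corollary}

For example, if the sectional curvature lies in $[-1,0]$, then $\rho=\min\{\inj M/90,\,1/900\}$ is admissible by G\"unther's volume comparison. Whenever the Euclidean isoperimetric inequality holds in the universal cover, it therefore holds in $M$ up to the volume $\omega_n\rho^n$.

The usual proof of a diameter bound cuts the minimizer along spheres and integrates a differential inequality for the volume of one piece. Near a given point one knows at first only that this piece carries an exponentially small fraction of the volume. The integration then costs a distance that grows with $n$. We show instead that a \emph{fixed} fraction of the perimeter lies within distance $9\rho$ of every point of the minimizer. To do so, we enlarge the minimizer by a layer of variable thickness, chosen in the manner of an Agmon weight \cite{Ag}. The perimeter of the enlarged set is estimated by the comparison of Heintze--Karcher and Gromov \cite{HK,Gr}. The cutting argument is needed only afterwards, over a bounded distance.

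The paper is organized as follows. Section \ref{sec:2} establishes the existence of minimizers and the comparison along their normals. Section \ref{sec:3} shows that they concentrate in one ball. Section \ref{sec:4} contains the proofs of the three results above.

\section{Existence of minimizers and comparison along normals}\label{sec:2}

In this section and the next, $M$ is closed and $\rho$ is admissible. After scaling we assume that $\rho=1$. We write $\J=\J_1$, $\mu=\mu(1)$ and $\ve=1/900$, so that $\Ric\geq-m\ve^2g$.

\begin{lemma}\label{lem:exist}
There holds
\begin{equation}\label{eq:mu}
\mu\leq\omega_n\,e^{n(1+\ve^2/2)}.
\end{equation}
The infimum is attained, and every minimizer $E$ satisfies $0<|E|<|M|$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $1$. By the Bishop--Gromov comparison,
$$|B|\leq\omega_n\Big(\frac{\sinh\ve}{\ve}\Big)^m\leq\omega_ne^{n\ve^2/6},\qquad
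\frac{P(B)}{|B|}\leq\frac{\sinh^m\ve}{\int_0^1\sinh^m(\ve t)\ud t}\leq n\ve\coth\ve\leq n\Big(1+\frac{\ve^2}{3}\Big).$$
This gives \eqref{eq:mu}.

Along a minimizing sequence the volumes are bounded below. Indeed, $P(F)\geq c_M|F|^{m/n}$ for $|F|\leq|M|/2$, so $\J(F)\to\infty$ as $|F|\to0$. The perimeters $P(F)=|F|\log(\J(F)/|F|)$ are bounded above. Compactness in $BV$ and lower semicontinuity now give a minimizer. Finally, every minimizer satisfies $|E|\leq\mu<\omega_n(0.98\cdot90)^n\leq|M|$.
\end{proof}

Fix a minimizer $E$ and set
$$V=|E|,\qquad h=\frac{P(E)}{V}=\log\frac{\mu}{V}>0.$$
The minimality of $E$ says that
\begin{equation}\label{eq:basic}
P(F)\geq|F|\Big(h+\log\frac{V}{|F|}\Big)\qquad\text{for every }F\subset M,
\end{equation}
where the right side is $0$ if $|F|=0$. In particular, $E$ has least perimeter among sets of volume $V$. We use the following standard facts about such sets (see \cite{Mo} and \cite[Appendix C]{Gr}).

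\begin{itemize}
\item After a change on a null set, $E$ is open, and $\partial E$ is the union of a smooth embedded hypersurface $\Sigma$ and a closed set of dimension at most $n-8$. For Borel sets $U$ one has $P(E;U)=\mathcal H^{m}(\Sigma\cap U)$.
\item The mean curvature $H$ of $\Sigma$ with respect to the outer unit normal $\nu$ is constant. Here $H$ is the sum of the principal curvatures, so that $H=m$ for the Euclidean unit ball.
\item If $y\notin\overline E$, then every point of $\overline E$ nearest to $y$ lies in $\Sigma$.
\end{itemize}

For a variation supported on $\Sigma$ we have $\delta P=H\,\delta V$, and hence $0=\delta\log\J=(1+H-h)\,\delta V/V$. Therefore
\begin{equation}\label{eq:H}
H=h-1.
\end{equation}
We put
$$k=\frac Hm,\qquad k_+=\max\{k,0\},\qquad \zeta(t)=\frac{k_+}{1+k_+t}+\ve^2t,\qquad d=\dist(\cdot,\overline E).$$

For $x\in\Sigma$, let $c(x)$ be the supremum of those $t\geq0$ with $d(\exp_x t\nu)=t$. The map $(x,t)\mapsto\exp_xt\nu$ is injective on $\{0<t<c(x)\}$. By the third fact above, its image is $M\setminus\overline E$ up to a null set. Denote its Jacobian by $\Theta(x,t)$. It is positive on this domain, and $\Theta(x,0)=1$.

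\begin{lemma}\label{lem:HK}
For $0<t<c(x)$ there holds
\begin{equation}\label{eq:jac}
\Theta(x,t)\leq(1+k_+t)^m\,e^{m\ve^2t^2/2}.
\end{equation}
Moreover, every Lipschitz function $f\geq0$ on $M$ satisfies
\begin{equation}\label{eq:parts}
-\int_{M\setminus\overline E}\langle\nabla f,\nabla d\rangle\leq\int_\Sigma f+m\int_{M\setminus\overline E}f\,\zeta(d).
\end{equation}
\end{lemma}

\begin{proof}
By the Riccati equation, $z=\frac1m\partial_t\log\Theta$ satisfies $z'\leq\ve^2-z^2$ and $z(0)=k$. On the other hand, $\zeta'\geq\ve^2-\zeta^2$ and $\zeta(0)\geq k$. Thus $z\leq\zeta$, and integration gives \eqref{eq:jac}.

Along each normal segment,
$$-\int_0^{c(x)}(\partial_tf)\,\Theta\ud t\leq f(x)+\int_0^{c(x)}f\,\partial_t\Theta\ud t\leq f(x)+m\int_0^{c(x)}f\,\zeta\,\Theta\ud t,$$
because the boundary term at $t=c(x)$ is nonpositive. Integrating over $\Sigma$ gives \eqref{eq:parts}.
\end{proof}

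\section{Concentration analysis}\label{sec:3}

We first show that the mean curvature of $E$ is of order $n$. If it were smaller, the neighborhoods of $E$ would grow too slowly to contain a ball of radius $90$.

\begin{lemma}\label{lem:k}
There holds $k\geq3/5$. Moreover, $|B_{8/5}(x)|\geq\frac32V$ for every $x\in M$.
\end{lemma}

\begin{proof}
Suppose that $k<3/5$, and let $t=90$. The set $\{d<t\}$ contains a ball of radius $t$. Since $\ve^2t^2/2=1/200$, the estimate \eqref{eq:jac} yields
\begin{equation}\label{eq:growth}
\omega_n(0.98\,t)^n\leq V\Big(1+h\int_0^t(1+k_+s)^m\ud s\Big)e^{m/200}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
V\Big(1+h\int_0^t(1+k_+s)^m\ud s\Big)\leq\mu\,\frac{t+2}{e}\,\big[(1+k_+t)e^{-k_+}\big]^m .
\end{equation}
Recall that $V=\mu e^{-h}$ and $h=1+mk$. If $0\leq k<1$, then
$$\frac{\ud}{\ud s}\big[(1+s)(1+ks)^m\big]\geq(1+mk)(1+ks)^m.$$
Hence the left side of \eqref{eq:claim} is at most $V(1+t)(1+kt)^m$, and the claim follows. If $k<0$, the left side equals $\mu e^{-h}(1+ht)$. Maximizing over $h$ bounds it by $\mu te^{1/t-1}\leq\mu(t+2)/e$. This proves \eqref{eq:claim}.

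Now combine \eqref{eq:mu}, \eqref{eq:growth} and \eqref{eq:claim}, and divide by $\omega_nt^n$. We obtain
$$0.98^n\leq\Big(1+\frac2{90}\Big)\Big[\Big(k_++\frac1{90}\Big)e^{1-k_+}\Big]^me^{n\ve^2/2+m/200}.$$
The expression in square brackets increases with $k_+\in[0,3/5]$, and it is less than $0.912$ at $3/5$. The last factor is less than $1.006^n$. Thus
$$0.974^{m+1}\leq1.023\cdot0.912^m .$$
This fails for $m=1$, since $0.974^2>0.948$ and $1.023\cdot0.912<0.933$. As $0.974>0.912$, it then fails for all $m\geq1$. Hence $k\geq3/5$.

It follows that $h\geq1+3m/5$, and so
$$V=\mu e^{-h}\leq\omega_ne^{2m/5+n\ve^2/2}\leq\omega_n1.5^m.$$
On the other hand, $|B_{8/5}(x)|\geq\omega_n1.568^{m+1}$. This proves the second assertion.
\end{proof}

From now on $k_+=k$ and $H\geq k\geq3/5$. Fix a point $p\in\overline E$, and let $r=\dist(\cdot,p)$ and $a=1/15$. For $L\geq0$ define
$$\phi_L=\sqrt{a^{-2}+(L-r)_+^2}-a^{-1},\qquad F_L=\{d\leq\phi_L\},\qquad\Omega_L=F_L\setminus\overline E .$$
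The set $F_L$ is obtained from $E$ by attaching a layer of thickness $\phi_L$ near $p$. The function $\phi_L$ is chosen so that
\begin{equation}\label{eq:phi}
|\nabla\phi_L|^2\leq1-\frac1{(1+a\phi_L)^2}\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:test}
There holds
$$P(F_L)\leq P(E)+\int_{\Omega_L}\big[m(1+ad)\,\zeta(d)+a\big].$$
\end{lemma}

\begin{proof}
For a unit vector $e$ and a vector $b$, expanding both sides shows that
$$\langle e-b,e\rangle^2-(1-|b|^2)|e-b|^2=\big(\langle e,b\rangle-|b|^2\big)^2\geq0 .$$
If $|b|<1$, it follows that $\langle e-b,e\rangle\geq\sqrt{1-|b|^2}\,|e-b|$.

Let $w=d-\phi_L$. The set $\{w>0\}$ is contained in $M\setminus\overline E$. On this set $|\nabla d|=1$ a.e., and \eqref{eq:phi} gives
$$1+ad\geq1+a\phi_L\geq(1-|\nabla\phi_L|^2)^{-1/2}.$$
Taking $e=\nabla d$ and $b=\nabla\phi_L$, we find
\begin{equation}\label{eq:angle}
|\nabla w|\leq(1+ad)\langle\nabla w,\nabla d\rangle\qquad\text{a.e. on }\{w>0\}.
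\end{equation}

For $\delta>0$, set $f_\delta=\min\{1,(1-w/\delta)_+\}$. This is a Lipschitz function on $M$, and it equals $1$ on $\overline E$. Its gradient is $-\nabla w/\delta$ a.e.\ on $\{0<w<\delta\}$ and vanishes a.e.\ elsewhere. We use \eqref{eq:angle} and then apply \eqref{eq:parts} to $(1+ad)f_\delta$:
\begin{align*}
\int_M|\nabla f_\delta|&\leq-\int_{M\setminus\overline E}(1+ad)\langle\nabla f_\delta,\nabla d\rangle\\
&=-\int_{M\setminus\overline E}\big\langle\nabla\big((1+ad)f_\delta\big),\nabla d\big\rangle+a\int_{M\setminus\overline E}f_\delta\\
&\leq P(E)+\int_{M\setminus\overline E}f_\delta\,\big[m(1+ad)\zeta(d)+a\big].
\end{align*}
As $\delta\to0$, the functions $f_\delta$ converge pointwise and boundedly to the indicator of $F_L$. The lemma follows from the lower semicontinuity of the total variation.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:perimeter}
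There holds $P(E;B_9(p))\geq HV/64$.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of $L$.} By \eqref{eq:phi}, the gradient of $d-\phi_L$ is nonzero a.e.\ outside $\overline E$. Hence $\{d=\phi_L\}\setminus\overline E$ is a null set for each $L$, and $L\mapsto|F_L|$ is continuous. Clearly $|F_0|=V$. On $B_{8/5}(p)$ we have
$$d<1.6<\sqrt{225+7.4^2}-15\leq\phi_9.$$
So $F_9\supset B_{8/5}(p)$, and $|F_9|\geq\frac32V$ by Lemma \ref{lem:k}. We may therefore fix $L\in(0,9)$ such that $\Omega=\Omega_L$ has volume $V/5$. Since $\phi_L\leq\sqrt{306}-15$, and since $\phi_L<L-r$ wherever $\phi_L>0$,
\begin{equation}\label{eq:omega}
0<d<\frac52\qquad\text{and}\qquad r+d<9\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2. Half of $\Omega$ lies within distance $2/H$ of $E$.} By \eqref{eq:basic},
$$P(F_L)\geq\frac65V\Big(h-\log\frac65\Big)=P(E)+\Big(h-6\log\frac65\Big)|\Omega| .$$
Comparing this with Lemma \ref{lem:test} and using \eqref{eq:H}, we get
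\begin{equation}\label{eq:key}
\int_\Omega\big[H-m(1+ad)\zeta(d)\big]\leq\Big(a+6\log\frac65-1\Big)|\Omega|\leq\frac{|\Omega|}{6}.
\end{equation}
The integrand can be written as
$$H-m(1+ad)\zeta(d)=\frac{Hd}{1+kd}\Big[k-a-\ve^2(1+ad)\Big(\frac1k+d\Big)\Big].$$
By Lemma \ref{lem:k} and \eqref{eq:omega}, the square bracket is at least $\frac8{15}-5\ve^2\geq\frac12$ on $\Omega$. Since $k\leq H$, the integrand is at least $\frac12\frac{Hd}{1+Hd}$. In particular it is nonnegative, and it is at least $1/3$ where $Hd\geq2$. Thus \eqref{eq:key} implies
\begin{equation}\label{eq:half}
\big|\Omega\cap\{d<2/H\}\big|\geq\frac{|\Omega|}2=\frac V{10}.
\end{equation}

\emph{Step 3. Return to $\Sigma$.} By \eqref{eq:omega}, almost every point of $\Omega\cap\{d<2/H\}$ has the form $\exp_xt\nu$ with
$$x\in\Sigma\cap B_9(p),\qquad 0<t<\min\{2/H,\,5/2,\,c(x)\}.$$
For such $t$ we have $mt^2\leq5/k\leq25/3$, so \eqref{eq:jac} gives $\Theta(x,t)\leq1.001\,e^{Ht}$. Therefore
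$$\big|\Omega\cap\{d<2/H\}\big|\leq1.001\,\frac{e^2-1}{H}\,P(E;B_9(p))\leq\frac{6.4}{H}\,P(E;B_9(p)).$$
Together with \eqref{eq:half}, this proves the lemma.
\end{proof}

We now convert perimeter into volume by the classical cutting argument.

\begin{lemma}\label{lem:volume}
There holds $|E\cap B_{15}(p)|>V/2$.
\end{lemma}

\begin{proof}
Write $B_s=B_s(p)$ and $v(s)=|E\cap B_s|$. By the coarea formula, $v$ is absolutely continuous, and for a.e.\ $s$,
$$P(E\cap B_s)\leq P(E;B_s)+v'(s),\qquad P(E\setminus B_s)\leq P(E)-P(E;B_s)+v'(s).$$
On the other hand, \eqref{eq:basic} gives
$$P(E\cap B_s)\geq hv+v\log\frac Vv,\qquad P(E\setminus B_s)\geq h(V-v).$$
Since $P(E)=hV$, it follows that for a.e.\ $s$,
\begin{equation}\label{eq:cut}
P(E;B_s)\leq v'+hv\qquad\text{and}\qquad 2v'\geq v\log\frac Vv .
\end{equation}

Integrate the first inequality over $[9,10]$. Lemma \ref{lem:perimeter} gives
$$\frac{HV}{64}\leq(1+h)\,v(10)=(H+2)\,v(10).$$
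As $H\geq3/5$, we obtain $v(10)\geq V/278$.

By the second inequality in \eqref{eq:cut}, the function $y=\log(V/v)$ satisfies $y'\leq-y/2$ a.e.\ on $[10,\infty)$. Hence
$$y(15)\leq e^{-5/2}\log278<\frac12<\log2 ,$$
which is the assertion.
\end{proof}

\section{Proof of the main theorems}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
By scaling we may assume that $\rho=1$. Minimizers exist by Lemma \ref{lem:exist}. Let $E$ be the open representative of a minimizer, and let $p,q\in\overline E$. By Lemma \ref{lem:volume}, each of the balls $B_{15}(p)$ and $B_{15}(q)$ contains more than half of the volume of $E$. They must intersect, so $\dist(p,q)<30$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $|F|=\omega_n(\gamma\sigma)^n$ with $0<\sigma\leq\rho$. The length $\sigma$ is also admissible. By Theorem \ref{thm:diam}, a minimizer $E$ of $\J_\sigma$ has diameter at most $30\rho$, so it satisfies \eqref{eq:gamma}. Writing $|E|=\omega_ns^n$, we find
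$$\mu(\sigma)=\J_\sigma(E)\geq\omega_ns^ne^{\gamma n\sigma/s}\geq\omega_n(e\gamma\sigma)^n=e^n|F| ,$$
because the third expression is smallest at $s=\gamma\sigma$. Hence $\J_\sigma(F)\geq e^n|F|$, that is, $P(F)\geq n|F|/\sigma$. This is \eqref{eq:gamma}.
\end{proof}

For Theorem \ref{thm:main} we must identify the ball that minimizes $\J_\rho$ in the model space. Let $\sn$ be the solution of $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\tn=\sn/\sn'$. Then
$$A_\kappa=V_\kappa'=n\omega_n\sn^m,\qquad A_\kappa'=\frac{mA_\kappa}{\tn},\qquad \tn'=1+\kappa\tn^2=\frac{\tn^2}{\sn^2}.$$
Set
$$\eta=\frac{A_\kappa}{V_\kappa},\qquad\psi=\eta-\frac m{\tn},\qquad\text{so that}\qquad\eta'=-\eta\psi .$$

\begin{lemma}\label{lem:model}
If $|\kappa|T^2\leq10^{-3}$, then $\psi$ is strictly decreasing on $(0,T]$. If $|\kappa|t^2\leq10^{-6}$, then $0.999\,t\leq1/\psi(t)\leq1.001\,t$.
\end{lemma}

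\begin{proof}
Integrating the identity $(A_\kappa\tn)'=(n+\kappa\tn^2)A_\kappa$, we get
\begin{equation}\label{eq:psi}
\psi(t)\tn(t)=1+\frac{\kappa}{V_\kappa(t)}\int_0^t\tn^2(s)\,A_\kappa(s)\ud s .
\end{equation}
If $|\kappa|t^2\leq10^{-6}$, then both the right side and $\tn(t)/t$ differ from $1$ by at most $2\cdot10^{-6}$. This gives the second assertion.

On $(0,T]$ we have $|\kappa|\tn^2<1$, so \eqref{eq:psi} gives $\psi<2/\tn$. Next, $(V_\kappa\psi)'=mV_\kappa/\sn^2$, and $V_\kappa\psi\to0$ as $t\to0$. Hence
$$\psi(t)=\frac1{V_\kappa(t)}\int_0^t\chi(s)\,A_\kappa(s)\ud s,\qquad\text{where }\chi=\frac{m}{\eta\sn^2}.$$
Since $(\log\chi)'=\psi-2/\tn<0$, the function $\chi$ is strictly decreasing on $(0,T]$. So is its average $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho=1/\psi(R)$. By Lemma \ref{lem:model}, $0.999R\leq\rho\leq1.001R$. Therefore
$$90\rho<\inj M,\qquad|\kappa|(900\rho)^2\leq1 .$$
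Every ball in $M$ of radius $t\leq90\rho$ is isometric to a model ball, and $\sn(t)\geq0.99\,t$ in this range. Thus $\rho$ is admissible.

Consider the function
$$\Phi(t)=V_\kappa(t)\,e^{\rho\eta(t)},\qquad 0<t\leq30\rho .$$
It satisfies $(\log\Phi)'=\eta\,(1-\rho\psi)$. Since $|\kappa|(30\rho)^2\leq10^{-3}$, Lemma \ref{lem:model} shows that $1-\rho\psi$ is strictly increasing. It vanishes at $R$, so $R$ is the unique minimum point of $\Phi$.

Let $E$ be any minimizer of $\J_\rho$. By Theorem \ref{thm:diam}, it lies in a closed ball of radius $30\rho$. We may therefore regard it as a subset of the model space, with the same volume and the same perimeter. Write $|E|=V_\kappa(t)$, where $t\leq30\rho$. The isoperimetric inequality in the model space (see \cite{Rit}) states that $P(E)\geq A_\kappa(t)$, with equality only for balls. Thus, for any $x\in M$,
$$\mu(\rho)=\J_\rho(E)\geq\Phi(t)\geq\Phi(R)=\J_\rho(B_R(x))\geq\mu(\rho).$$
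Equality holds throughout. Hence $\mu(\rho)=\Phi(R)$, and every minimizer is a geodesic ball of radius $R$.

Finally, let $F\subset M$ have volume $V_\kappa(R)$. The inequality $\J_\rho(F)\geq\Phi(R)$ is the same as $P(F)\geq A_\kappa(R)$. Equality holds exactly when $F$ minimizes $\J_\rho$, that is, when $F$ is a geodesic ball of radius $R$ up to a null set.
\end{proof}

\end{document}
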